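\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Exotic 4-manifolds detected by 1-handles]{Exotic 4-manifolds with lens space boundary\\detected by 1-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CPb}{\overline{\mathbf{CP}^2}}

\begin{document}

\begin{abstract}
It is conjectured that a simply connected closed $4$-manifold with $b_2^\pm>1$ has vanishing Seiberg-Witten invariant for at least one orientation. We show that this fails once a single cyclic quotient singularity is allowed. We construct simply connected $4$-manifolds bounded by the lens space $L(25,1)$ which, with either orientation, are complements of chains of spheres in closed symplectic $4$-manifolds with $b_2^+>1$. These manifolds require $1$-handles. Each of them is homeomorphic to a manifold which has the same non-vanishing Seiberg-Witten invariant and needs no $1$-handles.
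\end{abstract}

\maketitle

\section{Introduction}
Problem 4.18 of Kirby's list \cite{Ki} asks whether $1$-handles can be avoided in every simply connected closed $4$-manifold. Harer, Kas and Kirby \cite{HKK} expected the Dolgachev surface $E(1)_{2,3}$ to be a counterexample. Yasui \cite{Y1} constructed a manifold without $1$-handles having the homeomorphism type and the Seiberg-Witten invariant of $E(1)_{2,3}$. He observed that, if their conjecture were true, the minimal number of $1$-handles would separate two smooth structures with the same non-vanishing Seiberg-Witten invariant. The conjecture was then disproved by Akbulut \cite{A} and Yasui \cite{Y2}, and $1$-handles have since been removed from many other candidates (see Kusuda \cite{Ku}, Monden-Yabuguchi \cite{MY} and Lee-Yun \cite{LY}).

Yasui \cite{Y3} later connected Problem 4.18 with a question about orientations. A conjecture going back to Kotschick says that a simply connected closed $4$-manifold with $b_2^\pm>1$ has vanishing Seiberg-Witten invariant for at least one orientation (see \cite[Conjecture 1.8]{KNY}). In particular it should not be symplectic for both orientations (cf.~\cite[Question 1.8]{Y3}). Yasui proved that a symplectic counterexample with $b_2^\pm\equiv3\pmod4$ would require $1$-handles. Products of surfaces are symplectic for both orientations, and so are their Luttinger surgeries along product tori. The difficulty is to kill the fundamental group. Indeed, Baykur \cite{By} showed that some of the simplest models of signature zero stay aspherical under torus surgeries.

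We show here that both phenomena occur if one allows a single orbifold point. Let $D$ be the disk bundle over $\mathbf{S}^2$ with Euler number $-25$, and $A$ the linear plumbing of twenty-four spheres of square $-2$. Put $L=\partial D=L(25,1)$, so that $\partial A=-L$. For a compact oriented $4$-manifold $W$ with $\partial W=-L$, we write
\[
W^+=W\cup D,\qquad W^-=(-W)\cup A .
\]
These are the minimal resolutions of the orbifold $W/\partial W$ with its two orientations. By the Seiberg-Witten invariants of $W$ and $-W$ we mean those of $W^+$ and $W^-$. Manifolds are smooth, and handle decompositions start from $0$-handles.

\begin{theorem}\label{main}
There are simply connected compact oriented $4$-manifolds $W$ and $W'$ with boundary $-L(25,1)$, and with $b_2$ as large as we wish, such that the following hold.\\
{\normalfont(1)} The manifold $W$ has these properties:\\
{\normalfont(a)} both $W^+$ and $W^-$ are symplectic with $b_2^+\equiv3\pmod4$, so $W$ has non-vanishing Seiberg-Witten invariant for both orientations;\\
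{\normalfont(b)} no non-zero element of $H_2(W;\Z)$ is represented by a PL embedded sphere;\\
{\normalfont(c)} every handle decomposition of $W$ has a $1$-handle.\\
{\normalfont(2)} The manifold $W'$ has these properties:\\
{\normalfont(a)} it is homeomorphic to $W$;\\
{\normalfont(b)} its Seiberg-Witten invariant equals that of $W$;\\
{\normalfont(c)} it has a handle decomposition without $1$-handles.
\end{theorem}

Thus the orbifold version of Kotschick's conjecture is false, even when there is only one singular point and the smooth part is simply connected. The pair $W,W'$ realizes, for such orbifolds, the situation envisaged in \cite{Y1}. We do not settle the closed case of either problem. Remark~\ref{close} explains what prevents us from closing up the examples.

Simply connected $4$-manifolds with boundary which need $1$-handles go back to Casson (see \cite[Problem 4.18]{Ki}). Levine-Lidman \cite{LL} and Hayden-Piccirillo \cite{HP} found homotopy $2$-spheres without PL spines, and those of \cite{HP} are homeomorphic to knot traces. Akbulut-Yasui \cite[Example 7.5]{AY} distinguished homeomorphic manifolds with boundary by the need for $1$- or $3$-handles. To our knowledge, what is new in Theorem~\ref{main} is (1)(a), together with the fact that $1$-handles distinguish a pair whose Seiberg-Witten invariants agree and do not vanish.

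The main step is Lemma~\ref{key}. After one blow-up, a neighborhood of a rational cuspidal fiber contains a smooth sphere of square $-25$. The fundamental group of the regular fiber dies in the complement of this sphere. With the opposite orientation, the same complement is a neighborhood of another holomorphic fiber with a copy of $A$ removed. We therefore have a piece which kills a surface group and can be used symplectically in both orientations. The passage from (1)(a) to (1)(b)(c) is Yasui's argument \cite{Y3}. Our use of Luttinger surgeries follows Fintushel-Park-Stern \cite{FPS}. The manifold $W'$ is built from the Lefschetz fibrations of Baykur-Hamada \cite{BH}, whose fiber sums were used to avoid $1$-handles by Baykur \cite{By2}.

\section{Luttinger surgery}
Let $T$ be a framed torus in a $4$-manifold, $\mu$ its meridian, and $v\in H_1(T;\Z)$. By \emph{surgery on $T$ along $v$} we mean removing the tubular neighborhood $\nu T$ and regluing it so that $\mu+v$ becomes the meridian. If $T$ is Lagrangian and carries its Lagrangian framing, this is a Luttinger surgery. The result then has a symplectic form which is unchanged outside $\nu T$ \cite{ADK}.

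We also use two results of Gompf \cite{G}. A Lagrangian torus which is non-zero in real homology becomes symplectic, with either orientation, after a perturbation of the form. The fiber sum along symplectic tori of square zero is symplectic, for any framings.

Let $B$ be a compact oriented surface with at most one boundary component, and let $a_1,b_1,\dots,a_m,b_m$ be a standard system of curves on it. Their complement $B_0$ is connected. Let $E\to B$ be an oriented bundle with closed connected fiber $\Sigma$. A \emph{marking} of $E$ is a choice, for each $j$, of a trivialized subbundle $U_j\times\nu(a_j\cup b_j)$, where $U_j\subset\Sigma$ is a non-separating annulus. Take disjoint cores $c_j,c_j'$ of $U_j$. We denote by $E^\sharp$ the result of the surgeries
\[
\text{on $c_j\times a_j$ along $a_j$},\qquad \text{on $c_j'\times b_j$ along $b_j$}\qquad(1\le j\le m),
\]
with the product framings.

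\begin{lemma}\label{pi}
The group $\pi_1(E^\sharp)$ is normally generated by the loops in a fiber over $B_0$.
\end{lemma}
\begin{proof}
Remove the $2m$ tori from $E$ and kill the loops in one fiber over $B_0$. This kills the loops in every fiber over $B_0$. Take a curve in $\Sigma$ meeting $c_j$ once, and a short arc in $B$ crossing $a_j$ away from $b_j$. Their product is an annulus which meets $c_j\times a_j$ once, misses the other tori, and has boundary over $B_0$. Hence the meridian of $c_j\times a_j$ dies. The same holds for $c_j'\times b_j$. The quotient is therefore $\pi_1(B)$, whose generators are killed by the surgeries.
\end{proof}

Consider a holomorphic map with connected fibers from a smooth projective surface onto a curve. We call the preimage of a small closed disk around a critical value a \emph{fiber neighborhood}.

\begin{lemma}\label{symp}
Let $N$ be a fiber neighborhood with $b_1(\partial N)=1$, and $E$ a marked bundle with $\partial E=-\partial N$ as bundles over the circle. Then $N\cup E$ has a symplectic form which is a sum of area forms on each $U_j\times\nu(a_j\cup b_j)$. In particular $N\cup E^\sharp$ is symplectic. If a marking extends to a trivialization $\Sigma\times\nu(a_j\cup b_j)$, we may take the form to be a sum of area forms on this whole product.
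\end{lemma}
\begin{proof}
We use Thurston's construction (cf.~\cite[Section 10.2]{GS}). Regard $B$ as a disk with $2m$ bands. Then $E$ is given by one diffeomorphism of $\Sigma$ for each band, and the two belonging to $a_j,b_j$ are the identity on $U_j$. Since $\Sigma-U_j$ is connected, Moser's theorem lets us make them area preserving by isotopies relative to $U_j$. We leave identity maps unchanged. The area form of $\Sigma$ now defines a closed $2$-form $\eta$ on $E$.

Scale a K\"ahler form $\kappa$ on $N$ to have the same integral as $\eta$ on a fiber. Since $b_2(\partial N)=1$, we have $\eta-\kappa=d\theta$ on a collar of $\partial N$. Replacing $\theta$ by its product with a cut-off function on the base, we extend $\eta$ to a closed form on $N\cup E$ which is positive on the fibers and equals $\kappa$ near the singular fiber. Add $t\eta$ to the pull-back of an area form on the base. For small $t>0$ this is the required form.
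\end{proof}

\begin{lemma}\label{comm}
Every oriented bundle over the circle with closed fiber of genus at least $3$ is the boundary of a marked bundle.
\end{lemma}
\begin{proof}
Consider the products of commutators $[\alpha,\beta]$ in which $\alpha$ and $\beta$ are the identity on a common non-separating annulus. They form a normal subgroup of the mapping class group, and we must show that it is the whole group. Let $x,y$ be curves meeting once, with Dehn twists $t_x,t_y$. The element $t_xt_y^{-1}=[t_x,t_xt_y]$ lies in the subgroup. Hence all the Humphries generators have the same image in the quotient, which is therefore cyclic. The mapping class group is perfect in genus at least $3$ (see \cite{FM}), so the quotient is trivial.
\end{proof}

\section{Construction}
Here we define $W$ and $W'$ and prove parts (1)(a) and (2)(c) of Theorem~\ref{main}. We write $\chi$ for the Euler characteristic, $\sigma$ for the signature, and $\chi_h=(\chi+\sigma)/4$. Let $M$ be the $0$-surgery on the positive torus knot $T_{4,5}$.

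\begin{lemma}\label{key}
There are a cobordism $G$ from $L$ to $M$ and fiber neighborhoods $N_+$ and $N_-$ with the following properties.\\
$(1)$ The map $\pi_1(M)\to\pi_1(G)$ is onto, and $\pi_1(G)$ is cyclic.\\
$(2)$ $D\cup G\cong N_+\#\CPb$, and the regular fiber of $N_+$ has genus $6$.\\
$(3)$ $A\cup(-G)\cong N_-$.
\end{lemma}
\begin{proof}
Let $U\subset\mathbf{S}^3$ be an unknot with meridian $\mu$ and longitude $\lambda$. Let $J$ be the curve $\lambda-5\mu$ on $\partial\nu U$. Thus $U\cup J$ is the $(2,-10)$ torus link. Attaching a $2$-handle along $U$ with framing $-25$ gives $D$. We define $G$ by attaching a $2$-handle to $L\times[0,1]$ along $J$ with framing $-1$.

The curve $J$ is an unknot, and $U$ is the closed $5$-braid $T_{5,-1}$ with axis $J$. Blowing down $J$ adds a positive full twist to this braid and adds $25$ to its framing. Hence $D\cup G$ is the blow-up of the $0$-trace of $T_{4,5}$. In particular $G$ ends at $M$. Since $G$ is obtained from either end by one $2$-handle, (1) follows.

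Take the pencil spanned by the quintic $y^4z=x^5$ and a generic quintic, and blow up its base points. The first quintic becomes a fiber. It is a topological sphere of square zero with one singular point, whose link is $T_{4,5}$. Its fiber neighborhood $N_+$ is thus the $0$-trace of $T_{4,5}$. This proves (2).

The torus $\partial\nu U$ gives $J$ the framing $-5$, so the framing of the handle exceeds the torus framing by $4$. Now reverse the orientation. Then $-L$ is the $+25$ surgery on $U$. It is the union of two solid tori whose meridians are $f_0$ and $f_{25}$, where
\[
f_i=\lambda+i\mu .
\]
The handle of $-G$ is attached along $f_5$, with framing $4$ less than the torus framing.

The plumbing structure also describes $\partial A$ as a union of two solid tori. Let $f_1',\dots,f_{24}'$ be the circle fibers of the successive disk bundles, viewed as curves on the common torus, and let $f_0',f_{25}'$ be the two meridians. With suitable orientations, consecutive curves form a basis and $f_{i-1}'+f_{i+1}'=2f_i'$. Thus there is a diffeomorphism $\partial A\to-L$ which respects the tori and takes each $f_i'$ to $f_i$. It preserves orientation, because $\partial A\cong-L$ and $L(25,1)$ has no orientation reversing diffeomorphism. We use it to glue in $A$ from now on.

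The torus framing of $f_5'$ is given by parallel circle fibers. Hence $A\cup(-G)$ is the plumbing obtained from the chain $A$ by joining a sphere of square $-4$ to the fifth sphere. Give the spheres of the chain the multiplicities
\[
4,\ 8,\ 12,\ 16,\ 20,\ 19,\ 18,\ \dots,\ 2,\ 1,
\]
and give the new sphere multiplicity $5$. The resulting cycle has intersection number zero with each sphere. By Winters' theorem \cite{Wi}, any connected configuration of transversely meeting smooth curves, with positive multiplicities satisfying this condition, is a fiber of a map from a smooth projective surface to a curve. The nearby fibers are connected, since one multiplicity is $1$. This proves (3).
\end{proof}

\begin{proposition}\label{Y}
For each $\varepsilon\in\{0,1\}$ there is a compact $4$-manifold $Y$ with $\partial Y=-L$, containing a framed torus $T_Y$, such that\\
$(1)$ $Y-\nu T_Y$ is simply connected and has $b_2^+>1$;\\
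$(2)$ $Y^+$ and $Y^-$ are symplectic, and in both of them $T_Y$ is Lagrangian and non-zero in real homology;\\
$(3)$ $\chi_h(Y^+)\equiv\chi_h(Y^-)\equiv\varepsilon\pmod2$.
\end{proposition}
\begin{proof}
The neighborhoods $N_+$ and $N_-$ give two fibrations of $M$ over the circle with connected fibers. Since $H_1(M;\Z)=\Z$, they define the same cohomology class up to sign. Cohomologous fibrations of a closed $3$-manifold are isotopic \cite{LB}, so we may assume that their fibers coincide.

By Lemma~\ref{comm} there is a marked bundle $E$ of fiber genus $6$ with $\partial E=-M$. Add to its base at least two handles over which the bundle is trivial, and mark them. Let $m$ be the genus of the new base, with the $m$-th handle trivial. Put
\[
Y=G\cup_M E^\sharp .
\]
Choose curves $x,y$ in the fiber which meet once and miss $U_m$. Set $T_Y=x\times a_m$, with the product framing. The torus $y\times b_m$ meets it once.

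By Lemma~\ref{key},
\[
Y^+=(N_+\cup E^\sharp)\#\CPb,\qquad Y^-=N_-\cup(-E^\sharp).
\]
The manifold $-E$ is a marked bundle with the same tori and framings as $E$. Lemma~\ref{symp} therefore applies to both manifolds and gives (2).

The fiber group is the commutator subgroup of $\pi_1(M)$, so it dies in $G$. By Lemma~\ref{pi}, the image of $\pi_1(E^\sharp)$ in $\pi_1(Y)$ is trivial. As $\pi_1(M)$ surjects onto $\pi_1(G)$, we obtain $\pi_1(Y)=1$. The fiber group also dies in $Y-\nu T_Y$. The annulus argument of Lemma~\ref{pi}, applied to $y$, then kills the meridian of $T_Y$. The product tori over another trivial handle give $b_2^+>1$. This proves (1).

Finally $\chi(Y)=1-10(1-2m)$, and both $D$ and $A$ have $\chi+\sigma=1$. Hence
\[
\chi_h(Y^+)+\chi_h(Y^-)=\tfrac12(\chi(Y)+1)=10m-4
\]
is even. One more trivial handle raises each summand by $5$, so we can arrange (3).
\end{proof}

We shall sum $Y$ with two different manifolds of signature zero. The first is symplectic for both orientations.

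Let $\Sigma_2$ be a closed surface of genus $2$, and $z_1,\dots,z_5$ the standard chain of curves on it. Fix $h\ge6$ and put
\[
(x_j,y_j)=
\begin{cases}
(z_j,z_{j-1})&(2\le j\le5),\\
(z_1,z_2)&(j=1\text{ or }6\le j\le h).
\end{cases}
\]
Choose curves $c_j,d_j$ which meet once and miss $x_j\cup y_j$. In $\Sigma_2\times\Sigma_h$, perform surgery on $x_j\times a_j$ along $x_j$ for $1\le j\le5$. The result is a bundle over $\Sigma_h$ whose monodromy along $b_j$ is $t_{x_j}^{\pm1}$ for $j\le5$. Mark it by annuli around the $c_j$, and let $Z_h$ be the result of the operation $\sharp$. Put $T=x_h\times a_h\subset Z_h$, with the product framing.

All these tori are Lagrangian for both the sum and the difference of the two area forms. Thus $Z_h$ and $-Z_h$ are symplectic, and $T$ is Lagrangian in both. We have $\chi(Z_h)=4(h-1)$ and $\sigma(Z_h)=0$.

\begin{proposition}\label{Z}
$(1)$ The group $\pi_1(Z_h)$ is normally generated by a loop on $T$.\\
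$(2)$ Remove from $Z_h$ the tori $x_j\times a_j$ with $j\ge6$ and the core of the surgery on $x_5\times a_5$. The resulting manifold has $H_1=0$. In particular $H_1(Z_h-\nu T;\Z)=0$.\\
$(3)$ $Z_h$ is not spin.
\end{proposition}
\begin{proof}
Write $a_j',b_j'$ for disjoint parallel copies of $a_j,b_j$. For $j\le5$, the manifold $Z_h$ contains a bundle over $b_j'$ with fiber $\nu(x_j\cup y_j)$ and monodromy $t_{x_j}^{\pm1}$. Thus $y_j$ is freely homotopic to $t_{x_j}^{\pm1}(y_j)$, and killing $y_j$ kills $x_j$. It follows that killing $z_1=x_h$ kills $z_2,z_3,z_4$ in turn, and hence the fiber group. Lemma~\ref{pi} gives (1).

In $\Sigma_2\times\Sigma_h$, consider the $3h$ disjoint tori $c_j\times a_j$, $c_j'\times b_j$ and $x_j\times a_j$. Each has a dual torus which meets it once and misses the others. The duals are $d_j\times b_j'$, $d_j\times a_j'$ and $y_j\times b_j'$, respectively. Removing the $3h$ tori therefore does not change $H_1$. The surgeries other than the one on $x_5\times a_5$ kill all $a_j,b_j$ and $z_1,\dots,z_4$. This gives (2).

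A spin structure on $Z_h$ would define a quadratic form $q$ on $H_1(\Sigma_2;\Z/2)$. The bundles above show that $q$ is invariant under each $t_{z_j}$, so $q(z_j)=1$ for all $j$. This is impossible, since $z_1,z_3,z_5$ are disjoint and their sum is zero modulo $2$.
\end{proof}

The second manifold is a Lefschetz fibration. Baykur and Hamada \cite{BH} constructed non-trivial Lefschetz fibrations over $\mathbf{S}^2$ whose total spaces are spin and have signature zero. Fix one, and let $\gamma\ge2$ be its fiber genus. Its vanishing cycles are non-separating, because the intersection form is even.

Call a positive word in non-separating Dehn twists of $\Sigma_\gamma$ \emph{good} if it represents the identity and its Lefschetz fibration has signature zero. Good words are preserved by conjugation, concatenation and Hurwitz moves. Every non-separating twist is the first letter of some good word. Concatenating such words and moving their first letters to the front, we see that any positive word in non-separating twists is the beginning of a good word. So we can fix a good word $w$ containing the following disjoint subwords:
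\begin{enumerate}
\item[(i)] $(t_xt_y)^{12}$, where $x$ and $y$ meet once;
\item[(ii)] $t_x^3$;
\item[(iii)] the product of the $2\gamma+1$ Humphries generators;
\item[(iv)] the product of the twists along a pants decomposition, in which every pair of pants is embedded and has connected complement.
\end{enumerate}
For (iv), take the dual graph to be a cycle of length $2\gamma-2$ with opposite vertices joined.

For $n\ge2$, let $Z_n'$ be the Lefschetz fibration given by $w^n$. It is symplectic \cite[Theorem 10.2.18]{GS}. It is also minimal, being a fiber sum of non-trivial relatively minimal Lefschetz fibrations \cite{U}. We have
\[
\sigma(Z_n')=0,\qquad \chi(Z_n')=n|w|-4(\gamma-1).
\]
The length $|w|$ is divisible by $4$, since $\chi_h(Z_n')$ is an integer for every $n$.

Choose disjoint disks $\Delta_1,\dots,\Delta_n$ in the base, each containing the critical values of one copy of $w$. Let $Q$ be the preimage of $\Delta_1$. It does not depend on $n$, and it is simply connected by (iii). By (i), it contains the complement of a neighborhood of a fiber and a section in the elliptic surface $E(2)$. This complement contains a nucleus of $E(2)$, that is, a neighborhood of a cusp fiber and a section of square $-2$ (see \cite{GM}). Let $T'$ be a regular torus fiber of this nucleus, framed by the nearby fibers. The section meets $T'$ once, so $Q-\nu T'$ and $Z_n'-\nu T'$ are simply connected.

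Let $C$ be the plumbing of two spheres of square $-2$. The next lemma rests on the familiar fact that a band sum with a Hopf link changes a crossing.

\begin{lemma}\label{hopf}
Let $V$ be a simply connected compact $4$-manifold with a chosen boundary component. There is an integer $k$ such that the boundary sum of $V$ with $k$ copies of $C$, along this component, has a handle decomposition without $1$-handles.
\end{lemma}
\begin{proof}
Take a handle decomposition of $V$ with one $0$-handle and $r$ $1$-handles. Introduce $r$ cancelling $2$-handle/$3$-handle pairs. Since $\pi_1(V)=1$, we can slide the new $2$-handles over the old ones until their attaching link $\ell\subset\#_r(\mathbf{S}^1\times\mathbf{S}^2)$ is homotopic to the standard link which cancels the $1$-handles. Some number $k$ of crossing changes turns $\ell$ into that link.

Each copy of $C$ adds two $2$-handles along a Hopf link in a ball disjoint from the rest of the diagram. Move the ball next to a crossing of $\ell$. Slide one strand over one component of the Hopf link, and the other strand over the other component. With the appropriate signs, the effect on $\ell$ as an unframed link is to change this crossing. The unused Hopf links remain split. After $k$ such steps the handles along $\ell$ cancel all the $1$-handles.
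\end{proof}

\begin{definition}\label{def}
Take $Y$ from Proposition~\ref{Y} with $\varepsilon\equiv\gamma-1\pmod2$. Identify $T_Y$, $T$ and $T'$ as framed tori, and use these identifications in all fiber sums. The fiber sum
\[
V=(Y-\nu T_Y)\cup(Q-\nu T')
\]
is simply connected. Let $k$ be given by Lemma~\ref{hopf} for its boundary component $\partial Q$. Choose any even $n>k$ so large that $h=\frac14\chi(Z_n')+1$ is at least $6$. We set
\[
W=(Y-\nu T_Y)\cup(Z_h-\nu T),\qquad W'=(Y-\nu T_Y)\cup(Z_n'-\nu T').
\]
\end{definition}

\begin{proposition}\label{first}
The manifolds $W$ and $W'$ are simply connected, and $b_2(W)$ tends to infinity with $n$. Parts {\normalfont(1)(a)} and {\normalfont(2)(c)} of Theorem~\ref{main} hold.
\end{proposition}
\begin{proof}
Simple connectivity follows from van Kampen's theorem and Propositions~\ref{Y}.(1) and~\ref{Z}.(1). The Euler characteristic grows linearly in $n$.

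The manifold $W^\pm$ is the fiber sum of $Y^\pm$ and $\pm Z_h$ along homologically essential Lagrangian tori, so it is symplectic. Since $n$ is even, we have $h-1\equiv\gamma-1\pmod2$. Therefore $\chi_h(W^\pm)=\chi_h(Y^\pm)+h-1$ is even, which means that $b_2^+(W^\pm)\equiv3\pmod4$. The invariants of $W^\pm$ are non-zero by Taubes' theorem (Theorem~\ref{facts}.(3) below).

We obtain $W'$ from $V$ by attaching the Lefschetz $2$-handles of the other $n-1$ copies of $w$, followed by $\Sigma_\gamma\times D^2$. All the handles involved have index at least $2$. In each copy of $w$, the subword (ii) gives three $2$-handles along parallel curves, each with framing one less than the parallel framing. Slide the third over the second, and then the second over the first. The two handles which were slid are now attached along a Hopf link in a ball, with framings $-2$. Attach these pairs before the remaining handles. Then $W'$ is obtained from the boundary sum of $V$ and $n-1\ge k$ copies of $C$ by adding handles of index at least $2$. Lemma~\ref{hopf} gives (2)(c).
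\end{proof}

\section{Seiberg-Witten invariants}
We collect the results from gauge theory that we need. Let $X$ be a closed oriented $4$-manifold with $H_1(X;\Z)=0$ and $b_2^+(X)>1$. We identify $H^2(X;\Z)$ with $H_2(X;\Z)$ and write
\[
SW_X=\sum_kSW_X(k)\,e^k\in\Z[H_2(X;\Z)].
\]
The overall sign depends on a homology orientation. A class $k$ is \emph{basic} if $SW_X(k)\ne0$.

\begin{theorem}[{see \cite[Sections 2.4 and 10.1]{GS} and Taubes \cite{T1}}]\label{facts}
$(1)$ A basic class $k$ is characteristic and satisfies $k^2\ge2\chi+3\sigma$ and $SW_X(-k)=(-1)^{\chi_h}SW_X(k)$.\\
$(2)$ If $S$ is an embedded connected surface of genus $g\ge1$ with $S^2\ge0$, then $|k\cdot S|+S^2\le2g-2$ for every basic class $k$.\\
$(3)$ Let $\omega$ be a symplectic form on $X$ with canonical class $K$. Then $K^2=2\chi+3\sigma$ and $SW_X(K)=\pm1$, and $K$ is the only basic class $k$ with $k\cdot\omega=K\cdot\omega$. If $X$ is minimal, then $K$ is represented by an embedded symplectic surface with no spherical component.
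\end{theorem}

We call a compact oriented $4$-manifold an \emph{exterior} if its boundary is $T^3$, its first homology vanishes, and it has $b_2^+>1$. The following is a special case of Taubes' gluing theorem.

\begin{theorem}[{Taubes \cite{T2}, cf.~Fintushel-Stern \cite{FS}}]\label{glue}
An exterior $X$ has an invariant $SW_X\in\Z[H_2(X;\Z)]$, whose support is symmetric under $k\mapsto-k$. It has the following properties, where classes are pushed forward by the inclusions.\\
$(1)$ If two exteriors $X_0,X_1$ are glued along their boundaries, then $SW_{X_0\cup X_1}=\pm SW_{X_0}\cdot SW_{X_1}$.\\
$(2)$ If $Z=X\cup(T^2\times D^2)$ has core torus $T$, then $SW_X=\pm(e^T-e^{-T})\,SW_Z$ in $\Z[H_2(Z;\Z)]$.
\end{theorem}

The last result concerns the stable cohomotopy refinement of the invariant.

\begin{theorem}[{Bauer \cite{Ba}, Fr{\o}yshov \cite{Fr}}]\label{BF}
Let $X_1,X_2$ be simply connected closed $4$-manifolds, each having $b_2^+\equiv3\pmod4$ and a class $k$ with $k^2=2\chi+3\sigma$ and odd Seiberg-Witten invariant. Then $X_1\#X_2$ contains no smoothly embedded sphere of square zero which is non-zero in homology.
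\end{theorem}

Indeed, the stable cohomotopy invariant of $X_1\#X_2$ is non-zero by \cite{Ba}, while such a sphere would force it to vanish by \cite[Theorem 1.1]{Fr}.

\section{Computations of SW invariants}
We now finish the proof of Theorem~\ref{main}. The first proposition adapts the argument of \cite{Y3}.

\begin{proposition}\label{obstruct}
Parts {\normalfont(1)(b)} and {\normalfont(1)(c)} of Theorem~\ref{main} hold.
\end{proposition}
\begin{proof}
Suppose that either statement fails. Then the interior of $W$ contains a knot trace $P$, that is, a $0$-handle with one $2$-handle, whose generator is non-zero in $H_2(W;\Z)$. For (b), take a regular neighborhood of the PL sphere. For (c), note that in the absence of $1$-handles the $2$-handles generate $H_2(W;\Z)\ne0$.

The group $H_2(W;\Z)$ injects into $H_2(W^+;\Z)$, because $H_2(L;\Z)=0$. We have $P\subset W^+$ and $-P\subset W^-$. Thus $W^+\#W^-$ contains the boundary sum of $P$ and $-P$. Sliding one $2$-handle over the other gives a $0$-framed $2$-handle along the connected sum of a knot with its reversed mirror image. This knot is slice. We obtain a smoothly embedded sphere of square zero, whose class has non-zero component in $H_2(W^+;\Z)$. This contradicts Proposition~\ref{first} and Theorems~\ref{facts}.(3) and~\ref{BF}.
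\end{proof}

Next we determine the basic classes of the two manifolds which were summed with $Y$.

\begin{lemma}\label{SWZ}
Let $Z$ be obtained from $Z_h$ by surgery on $T$ along any $v\in H_1(T;\Z)$. Then $Z$ is symplectic, and its only basic classes are $\pm K$.
\end{lemma}
\begin{proof}
The surgery is a Luttinger surgery. We have $H_1(Z;\Z)=0$ and $b_2(Z)=4h-6$. The manifold $Z$ contains symplectic surfaces $F=\Sigma_2\times\mathrm{pt}$ and $H=\mathrm{pt}\times\Sigma_h$ of square zero, which meet once. It also contains the $2h-4$ Lagrangian tori
\[
y_j\times a_j'\quad(1\le j\le h),\qquad x_j\times a_j'\quad(5\le j\le h).
\]
Their classes span an isotropic subspace $I\subset H_2(Z;\Q)$ orthogonal to $F$ and $H$.

These classes are independent. To see this, let $x_j'$ be a parallel copy of $x_j$. The torus $x_j'\times b_j'$ pairs non-trivially with $y_j\times a_j'$ and with no other torus in the list. The remaining tori are homologous to the ones removed in Proposition~\ref{Z}.(2), with $T$ replaced by the new core. Their common complement has $H_1=0$, so each meridian bounds in it, and this gives dual classes.

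Thus $I$ has half the dimension of the orthogonal complement of $\langle F,H\rangle$. A basic class $k$ is orthogonal to $I$ by the adjunction inequality. Hence $k=\alpha F+\beta H+u$ with $u\in I$, and $k^2=2\alpha\beta$. The adjunction inequality also gives $|\alpha|\le2h-2$ and $|\beta|\le2$, whereas $k^2\ge8(h-1)$. Therefore $(\alpha,\beta)=\pm(2h-2,2)$. After changing the sign of $k$ if necessary, we have $k-K\in I$. Since $\omega$ vanishes on $I$, Theorem~\ref{facts}.(3) gives $k=K$.
\end{proof}

\begin{lemma}\label{SWZp}
For $n$ as in Definition~\ref{def}, the only basic classes of $Z_n'$ are $\pm K$. The class $K$ is primitive.
\end{lemma}
\begin{proof}
Let $F$ be the fiber class, and $F^\perp\subset H_2(Z_n';\Q)$ its orthogonal complement. We first show that $F^\perp$ is spanned by $F$ and by embedded tori of square zero.

Fix vanishing paths which give the word $w^n$. Let $\mathcal{T}$ be the rational vector space on the oriented thimbles, with boundary map $\partial\colon\mathcal{T}\to H_1(\Sigma_\gamma;\Q)$. Then $F^\perp/\Q F=\ker\partial$. Let $\mathcal{J}\subset\ker\partial$ be the span of the embedded tori of square zero in $F^\perp$. We must show that $\mathcal{J}=\ker\partial$.

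The fibration is trivial over $\partial\Delta_j$, so the tori $c\times\partial\Delta_j$ lie in $\mathcal{J}$. Suppose that two thimbles with the same vanishing cycle form a sphere over an embedded arc which crosses $\partial\Delta_j$ exactly once. This sphere has square $-2$. Since the vanishing cycle is non-separating, the sphere meets some torus $c\times\partial\Delta_j$ once. Smoothing the intersection positively gives a torus of square zero. Hence the sphere lies in $\mathcal{J}$. In particular, every thimble is congruent modulo $\mathcal{J}$ to the corresponding thimble from $\Delta_2$.

Let $\mathcal{H}\subset\mathcal{T}$ be the span of the thimbles of the Humphries generators in $\Delta_1$. Given a mapping class $f$, write it as a word in these generators, and drag $\Delta_2$ around the corresponding critical values. This is the sequence of Hurwitz moves which conjugates the second copy of $w$ by $f$ and restores the first copy (cf.~\cite{Au}). When a vanishing path is moved across $\Delta_2$, its thimble changes by a torus $c\times\partial\Delta_2$. When the paths to $\Delta_2$ are moved across a critical value with thimble $\tau_0$, each of their thimbles $\tau$ changes by $\pm(\partial\tau\cdot\partial\tau_0)\tau_0$. So there is a linear map $\lambda_f\colon H_1(\Sigma_\gamma;\Q)\to\mathcal{H}$ with the following property. A thimble $\tau$ from $\Delta_2$ with vanishing cycle $c$ is replaced by one which has vanishing cycle $f(c)$ and is congruent to $\tau+\lambda_f(\partial\tau)$. The thimbles from $\Delta_1$ are unchanged modulo $\mathcal{J}$. If $f(c)$ is a Humphries curve, with thimble $\tau_{f(c)}\in\mathcal{H}$, the preceding paragraph gives
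\begin{equation}\label{cong}
\tau+\lambda_f(\partial\tau)\equiv\tau_{f(c)}\pmod{\mathcal{J}}.
\end{equation}
Such an $f$ exists for every vanishing cycle $c$. Hence $\mathcal{T}=\mathcal{H}+\mathcal{J}$.

The Humphries curves span $H_1(\Sigma_\gamma;\Q)$ with one relation: three of them bound a pair of pants $\Pi_0$ with connected complement. Let $s_0$ be the sum of their thimbles, oriented by $\partial\Pi_0$. Then $\ker\partial=\mathcal{J}+\Q s_0$. For each pair of pants $\Pi$ in (iv), define $s_\Pi$ in the same way, using the thimbles from $\Delta_2$. Choose $f$ with $f(\Pi)=\Pi_0$ and add the three congruences \eqref{cong}. Since $\partial s_\Pi=0$, we obtain $s_\Pi\equiv s_0$. In $\sum_\Pi s_\Pi$ each thimble occurs twice with opposite signs, so $(2\gamma-2)s_0\equiv0$. This proves $\mathcal{J}=\ker\partial$.

Now let $k$ be a basic class. Both $k$ and $K$ vanish on tori of square zero, and $K\cdot F\ne0$. It follows that $k$ lies in the plane spanned by $K$ and $F$. This plane has signature $(1,1)$, and $k^2\ge K^2>0$. Represent $K$ as in Theorem~\ref{facts}.(3). Each component $S$ has $K\cdot S=S^2$, and so has genus $S^2+1\ge1$. The adjunction inequality gives $|k\cdot S|\le S^2$, and summing gives $|k\cdot K|\le K^2$. On the other hand, the reversed Cauchy-Schwarz inequality in this plane gives
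\[
(k\cdot K)^2\ge k^2K^2\ge(K^2)^2 .
\]
Equality holds throughout, so $k=\pm K$.

Finally, move the critical points of one copy of (iv) into a single fiber. Its components are spheres of square $-3$, which are holomorphic for an almost complex structure compatible with the fibration. By the adjunction formula $K$ has value $1$ on each of them. Thus $K$ is primitive.
\end{proof}

The invariant of an exterior can contain more information than that of one filling, because of rim tori. The next lemma excludes this in our situation. We use the framing to regard $T$ as a class in $H_2(\partial\nu T;\Z)$.

\begin{lemma}\label{rel}
Let $T$ be a framed torus in a closed $4$-manifold $Z$ such that $X=Z-\nu T$ is an exterior. Suppose that, for every $v\in H_1(T;\Z)$, the result $Z(v)$ of surgery along $v$ has exactly two basic classes $\pm K_v$, with values $\pm1$ and with $K_v^2>0$. Then $K_0$ has a lift $\widehat K\in H_2(X;\Z)$ such that
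\[
SW_X=\pm(e^T-e^{-T})\bigl(e^{\widehat K}+(-1)^{\chi_h(Z)}e^{-\widehat K}\bigr).
\]
\end{lemma}
\begin{proof}
The group $R=H_2(\partial X;\Z)$ injects into $H_2(X;\Z)$. The map $\pi_v\colon H_2(X;\Z)\to H_2(Z(v);\Z)$ sends $\rho\in R$ to $\rho\cdot(\mu+v)$ times the core torus. Its kernel consists of those $\rho\in R$ for which this intersection number in $\partial X$ is zero. Hence $\pi_v$ is injective on the support of $SW_X$ for all $v$ outside finitely many affine lines.

Apply Theorem~\ref{glue}.(2) for these $v$. It shows that $SW_X$ has four terms, with coefficients $\pm1$. They form two pairs. In each pair the coefficients are opposite, and the exponents differ by an element $\rho\in R$ with $\rho\cdot(\mu+v)=\pm2$. As this holds for all $v$ outside finitely many lines, $\rho=\pm2T$. Therefore
\[
SW_X=(e^T-e^{-T})(\pm e^{k_1}\pm e^{k_2}),
\]
where $k_1,k_2\notin R$. The symmetry of the support gives $k_2=-k_1$. Applying $\pi_0$ identifies the image of $k_1$ with $\pm K_0$ and determines the relative sign.
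\end{proof}

\begin{proposition}\label{last}
There is an orientation preserving homeomorphism $W^+\to(W')^+$ which takes $W$ to $W'$ and preserves the Seiberg-Witten invariants, for suitable homology orientations. Thus parts {\normalfont(2)(a)} and {\normalfont(2)(b)} of Theorem~\ref{main} hold.
\end{proposition}
\begin{proof}
Consider the three exteriors
\[
X_0=Y^+-\nu T_Y,\qquad X=Z_h-\nu T,\qquad X'=Z_n'-\nu T'.
\]
Their boundaries are identified, and we write $R=H_2(T^3;\Z)$. In each second homology group, $R$ is the radical of the intersection form, and the quotient by $R$ is unimodular.

Lemma~\ref{rel} applies to $X$ by Lemma~\ref{SWZ}. It applies to $X'$ by Lemma~\ref{SWZp}, because a logarithmic transformation of multiplicity one in a cusp neighborhood does not change the diffeomorphism type \cite[Theorem 8.3.5]{GS}. Let $\widehat K$ and $\widehat K'$ be the resulting classes.

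The lattice $H_2(X;\Z)/R$ is the orthogonal complement in $H_2(Z_h;\Z)$ of the hyperbolic plane spanned by $T$ and $y_h\times b_h'$. It is odd by Proposition~\ref{Z}.(3). The image of $\widehat K$ is characteristic in it, and so is not divisible by $2$. This image has value $2$ on $\Sigma_2\times\mathrm{pt}$, so it is primitive. Similarly, $H_2(X';\Z)/R$ is the orthogonal complement of the nucleus in $H_2(Z_n';\Z)$. The homology of the nucleus is spanned by tori of square zero, so this complement contains the canonical class. That class is characteristic and primitive, and the complement is therefore odd.

Both lattices have rank $4h-8$ and signature zero, and both vectors have square $8(h-1)$. By Wall's theorem \cite{Wa}, the isometry group of a unimodular lattice with $b^\pm\ge2$ is transitive on primitive characteristic vectors of a given square. Hence we can choose splittings
\[
H_2(X;\Z)=R\oplus\Lambda,\qquad H_2(X';\Z)=R\oplus\Lambda',
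\]
with $\widehat K\in\Lambda$ and $\widehat K'\in\Lambda'$, and an isometry $\psi\colon\Lambda\to\Lambda'$ taking $\widehat K$ to $\widehat K'$. Choose also a splitting $H_2(X_0;\Z)=R\oplus\Lambda_0$.

We obtain orthogonal decompositions
\[
H_2(W^+;\Z)=\Lambda_0\oplus\Lambda\oplus\Theta,\qquad H_2((W')^+;\Z)=\Lambda_0\oplus\Lambda'\oplus\Theta',
\]
where $\Theta$ and $\Theta'$ are unimodular of rank $6$. Every curve in $T^3$ bounds on both sides, so each of $\Theta,\Theta'$ contains $R$ as a primitive isotropic sublattice. Since $\chi_h(Z_h)=\chi_h(Z_n')$, Theorem~\ref{glue}.(1) and Lemma~\ref{rel} show that
\[
\mathrm{id}\oplus\psi\oplus\mathrm{id}\colon\Lambda_0\oplus\Lambda\oplus R\longrightarrow\Lambda_0\oplus\Lambda'\oplus R
\]
takes $SW_{W^+}$ to $\pm SW_{(W')^+}$.

It remains to extend this map over $\Theta$. Take a basic class of $W^+$, and let $\rho$ be its component in $R$. Basic classes are characteristic, so $\rho$ is characteristic in both $\Theta$ and $\Theta'$. In either lattice, a basis $r_1,r_2,r_3$ of $R$ can be completed to a basis by mutually orthogonal vectors $s_1,s_2,s_3$ with $s_i\cdot r_j=\delta_{ij}$ and $s_i^2\in\{0,1\}$. The congruence $s_i^2\equiv s_i\cdot\rho\pmod2$ shows that these squares are the same in both lattices. Thus the identity of $R$ extends to an isometry $\Theta\to\Theta'$.

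By Freedman's theorem \cite{FQ}, the resulting isometry is induced by a homeomorphism $W^+\to(W')^+$. The isometry is the identity on $H_2(X_0;\Z)$, so it preserves the class of the zero section of $D$. Homologous locally flat spheres with simply connected complements are topologically ambiently isotopic (Lee-Wilczy\'nski \cite{LW}), and their normal bundles are unique up to isotopy \cite[Section 9.3]{FQ}. We can therefore isotope the homeomorphism so that it takes $D$ to $D$. It then takes $W$ to $W'$.
\end{proof}

\section{Further remarks}
\begin{remark}
The construction works with $5$ replaced by any $d\ge5$ such that $d\equiv1,2\pmod4$. The boundary is then $-L(d^2,1)$ and the knot is $T_{d-1,d}$. The fiber of $N_-$ is a chain of $d^2-1$ spheres of square $-2$, with a sphere of square $1-d$ joined to the $d$-th one. The congruence says that the fiber genus $(d-1)(d-2)/2$ is even, and it is used only in Proposition~\ref{Y}.(3).
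\end{remark}

\begin{remark}\label{close}
One might try to obtain a closed example by summing copies of $W$ and $-W$ along tori, joining the boundary components, and filling in a rational homology ball. The two canonical classes cannot both extend over such a ball. The zero section of $D$ represents the fiber of $N_+$ plus or minus five times the exceptional class, so the canonical class $K$ of $W^+$ has value $5$ or $15$ on it. The canonical class of $W^-$ vanishes on $A$. The number $K^2+b_2$ is thus $0$ or $-8$ on $D$, and $24$ on $A$. These numbers are four times the correction terms \cite{OS} of the boundary spin$^c$ structures. Their sum over the two orientations is positive for every copy of $\pm W$, whereas a rational homology ball would force the total to be zero.
\end{remark}

\begin{remark}
The closed manifolds $W^+$ and $(W')^+$ are homeomorphic and have the same Seiberg-Witten invariant. We do not know whether they are diffeomorphic. Theorem~\ref{main} shows that no diffeomorphism between them matches the two spheres of square $-25$.
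\end{remark}

A proof of Kotschick's conjecture would have to distinguish $\mathbf{S}^3$ from $L(25,1)$. This suggests the following question.

\begin{problem}
Which lens spaces bound a simply connected $4$-manifold with $b_2^\pm>1$ and with non-vanishing Seiberg-Witten invariants for both orientations? Does $\mathbf{RP}^3$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{A} S. Akbulut, \emph{The Dolgachev surface. Disproving the Harer-Kas-Kirby conjecture}, Comment. Math. Helv. 87 (2012).
\bibitem{AY} S. Akbulut and K. Yasui, \emph{Corks, plugs and exotic structures}, arXiv:0806.3010.
\bibitem{Au} D. Auroux, \emph{A stable classification of Lefschetz fibrations}, Geom. Topol. 9 (2005).
\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003).
\bibitem{Ba} S. Bauer, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants: II}, Invent. Math. 155 (2004).
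\bibitem{By2} R. \.I. Baykur, \emph{On four-manifolds without 1- and 3-handles}, arXiv:2403.14586.
\bibitem{By} R. \.I. Baykur, \emph{Exotic $S^2\times S^2$ candidates that are just fake}, arXiv:2610.04634.
\bibitem{BH} R. \.I. Baykur and N. Hamada, \emph{Lefschetz fibrations with arbitrary signature}, J. Eur. Math. Soc. 26 (2024).
\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.
\bibitem{FPS} R. Fintushel, B. D. Park and R. Stern, \emph{Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. 7 (2007).
\bibitem{FS} R. Fintushel and R. Stern, \emph{Six lectures on four 4-manifolds}, IAS/Park City Math. Ser. 15, Amer. Math. Soc., 2009.
\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.
\bibitem{Fr} K. A. Fr{\o}yshov, \emph{Monopoles over 4-manifolds containing long necks, I}, Geom. Topol. 9 (2005).
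\bibitem{G} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem{GM} R. Gompf and T. Mrowka, \emph{Irreducible 4-manifolds need not be complex}, Ann. of Math. 138 (1993).
\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
\bibitem{HKK} J. Harer, A. Kas and R. Kirby, \emph{Handlebody decompositions of complex surfaces}, Mem. Amer. Math. Soc. 62 (1986).
\bibitem{HP} K. Hayden and L. Piccirillo, \emph{The trace embedding lemma and spinelessness}, arXiv:1912.13021.
\bibitem{KNY} T. Kato, N. Nakamura and K. Yasui, \emph{The simple type conjecture for mod 2 Seiberg-Witten invariants}, arXiv:2009.06791.
\bibitem{Ki} R. Kirby, \emph{Problems in low-dimensional topology}, AMS/IP Stud. Adv. Math. 2.2, 1997.
\bibitem{Ku} D. Kusuda, \emph{On elliptic surfaces which have no 1-handles}, arXiv:2410.16900.
\bibitem{LB} F. Laudenbach and S. Blank, \emph{Isotopie de formes ferm\'ees en dimension trois}, Invent. Math. 54 (1979).
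\bibitem{LY} J. A Lee and K.-H. Yun, \emph{Knot surgery 4-manifolds $E(n)_K$ without 1- and 3-handles}, arXiv:2601.11211.
\bibitem{LW} R. Lee and D. Wilczy\'nski, \emph{Locally flat 2-spheres in simply connected 4-manifolds}, Comment. Math. Helv. 65 (1990).
\bibitem{LL} A. S. Levine and T. Lidman, \emph{Simply connected, spineless 4-manifolds}, Forum Math. Sigma 7 (2019).
\bibitem{MY} N. Monden and R. Yabuguchi, \emph{Knot surgered elliptic surfaces for a $(2,2h+1)$-torus knot}, arXiv:2503.06102.
\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).
\bibitem{T1} C. H. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg-Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).
\bibitem{T2} C. H. Taubes, \emph{The Seiberg-Witten invariants and 4-manifolds with essential tori}, Geom. Topol. 5 (2001).
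\bibitem{U} M. Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006).
\bibitem{Wa} C. T. C. Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. 147 (1962).
\bibitem{Wi} G. Winters, \emph{On the existence of certain families of curves}, Amer. J. Math. 96 (1974).
\bibitem{Y1} K. Yasui, \emph{Exotic rational elliptic surfaces without 1-handles}, arXiv:0705.1143.
\bibitem{Y2} K. Yasui, \emph{Elliptic surfaces without 1-handles}, arXiv:0802.3372.
\bibitem{Y3} K. Yasui, \emph{Geometrically simply connected 4-manifolds and stable cohomotopy Seiberg-Witten invariants}, arXiv:1807.11453.
\end{thebibliography}
\end{document}
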